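# Fully polarizing the overtone transition of nitrogen vacancy centers in randomly oriented nanodiamonds

Claude

*Autonomous unpublished manuscript*

The overtone transition gathers the nitrogen vacancy (NV⁻) centers of a diamond powder into one narrow line, but optical pumping polarizes this line only weakly. Here, we prove that in the standard model its polarization at a fixed high field *B* cannot exceed 2*D*/(3γ*B*), where *D* is the zero-field splitting. We then remove this ceiling. If the centers are pumped near zero field and the field is raised before they relax, all orientations outside a very small cone arrive in the lowest spin level. We bound the powder-averaged loss explicitly and show that the bound has the correct order. At 2000 G, the polarization available in a 200 MHz sweep rises from the previously calculated 25% to about 90%. At 1 T, essentially 100% is available within 98 MHz, against at most 6.8% from the same line at fixed field. The same preparation lets a single microwave frequency address the whole powder through an allowed transition, and reversing the ramp restores full optical contrast. All results are analytical, assume ideal pumping unless stated otherwise, and have not been tested experimentally.

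Nanodiamonds with NV⁻ centers [1] are candidates for room-temperature dynamic nuclear polarization (DNP) and for imaging by optically detected magnetic resonance (ODMR). Both uses are hindered by a powder spectrum several GHz wide. Jeong et al. [2] mapped this spectrum and calculated the polarization available to a sweep of limited width in the integrated solid effect (ISE) [3]. At 2000 G they found about 10% in 100 MHz for the single-quantum transitions and about 25% in 200 MHz for the overtone. Miyanishi et al. [4] have since derived the second-order overtone lineshape, driven the NV⁻ overtone coherently, and demonstrated overtone DNP with pentacene.

Other approaches each give something up. Chen et al. [5] proposed addressing selected ranges of orientation. Ajoy et al. [6] reach all orientations by working at about 300 G or below. Blinder et al. [7] work at 2870 G, address about 4% of the centers at a time, and rotate the sample. A recent alternative replaces NV⁻ with a nearly isotropic defect [8]. To our knowledge, no existing scheme makes a whole NV⁻ powder fully polarized and resonant in a narrow band at high field.

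We obtain this combination by separating the field of pumping from the field of use. Following energy levels adiabatically between zero and high field is an old idea from field-cycling nuclear quadrupole resonance [9,10], and field sweeps through NV⁻ cross-relaxation resonances have been used for DNP [11]. Our contribution is to apply level following to the optically pumped electron spin, control it over all orientations, and prove that it outperforms pumping at fixed field.

With ħ = 1 and ω = γ*B*, the spin Hamiltonian is

$$H=DS_z^2+\omega\,(S_x\sin\theta+S_z\cos\theta),\tag{1}$$

where *D*/2π = 2870 MHz, γ/2π = 2.8 MHz/G, and θ ≤ 90° is the angle between the field and the defect axis. In a powder, *u* = cos θ is uniform on [0,1]. We number the levels λ₁ ≤ λ₂ ≤ λ₃ and write *g* = λ₂ − λ₁, *h* = λ₃ − λ₂, and ν = λ₃ − λ₁ for the overtone. Numerical frequencies are quoted after division by 2π.

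We use the model of ref. [2]. Pumping prepares ρ = |0⟩⟨0| = 1 − *S*_z², and the level populations are its diagonal elements in the eigenbasis of *H*. A transition with matrix element *M* and population difference Δρ (lower minus upper level) has ODMR strength

$$\kappa=|M|^2\,\big|\Delta\rho\;\Delta\langle S_z^2\rangle\big|.\tag{2}$$

The available polarization *A*(*W*) is the powder average of Δρ over the transitions that fall in a window of width *W*. The results below are proved in the Supporting Information.

The overtone lineshape can be written exactly in terms of the middle level. For ω > *D*, λ = λ₂ falls from *D* to 0 as *u* rises from 0 to 1, and

$$\nu^2=4\omega^2+\lambda(4D-3\lambda),\qquad u(\lambda)^2=\frac{(D-\lambda)\,[\omega^2+\lambda(D-\lambda)]}{D\omega^2}.\tag{3}$$

The line runs from 2ω to the edge ν_max = 2(ω² + *D*²/3)^{1/2} known from triplet-state EPR [12], so its full width is at most *D*²/(3ω). The fraction of centers within *W* of the edge is

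$$F(W)=u\big(\max\{\tfrac23D-b,\,0\}\big)-u\big(\min\{\tfrac23D+b,\,D\}\big),\qquad b^2=\tfrac13W(2\nu_{\max}-W).\tag{4}$$

Setting *b* = *D*/3 gives a core of width *W*₀ ≤ *D*²/(12ω) that holds a fraction (2/3 + 4*D*²/27ω²)^{1/2} > 81% of all centers.

At fixed field, this narrowing costs polarization. Since ρ = 1 − *S*_z², the Hellmann–Feynman theorem gives

$$\Delta\rho=\Delta\langle S_z^2\rangle=\partial\nu/\partial D,\tag{5}$$

and likewise for the other two transitions. A transition that is insensitive to the zero-field splitting is therefore also unpolarized. Quantitatively, for every ω > *D*,

$$0\le\Delta\rho_{\rm overtone}\le\frac{2D}{3\omega}\ \text{ for all }\theta,\qquad |A_{\rm fixed}(W)|\le\frac{2D}{3\omega}+2\sqrt{\frac WD}.\tag{6}$$

The first bound is asymptotically attained at θ = 54.7°. The second includes the single-quantum transitions and holds wherever the window is placed. Slow sample rotation leaves the orientation distribution unchanged, so it does not raise either bound.

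To escape eq 6, we use the fact that *D* is positive. At zero field the pumped state |0⟩ is the ground state of every center, whatever its orientation. If each center follows its ground state as the field rises, the whole powder arrives in level 1, which becomes the *m* = −1 Zeeman state. The only obstacle is the level anticrossing at ω = *D*, which closes as θ → 0. It is controlled by an inequality valid at all fields and angles:

$$g^2\ \ge\ D^2+\omega^2-2D\omega\cos\theta.\tag{7}$$

Consider a smooth monotonic ramp along a fixed direction, applied in the dark to stationary crystallites. Let its rate |dω/d*t*| rise at most once and then fall at most once, with maximum β. This includes linear and sinusoidal ramps. Put ε = β/*D*². The probability ℓ of leaving level 1 and its powder average *L* obey

$$\ell\le\Big(\frac{10\,\varepsilon}{1-\cos\theta}\Big)^2,\qquad L\le20\,\varepsilon,\tag{8}$$

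independently of the initial and final fields. The order in ε is exact: for a linear ramp through the anticrossing, *L*/ε → 1/(2π) as ε → 0.

After pumping at zero field and ramping, the overtone has Δρ ≥ 1 − 2ℓ. For the window of eq 4, this gives our main result:

$$A_{\rm ramp}(W)\ \ge\ F(W)-40\,\varepsilon.\tag{9}$$

In particular, a window of width *D*²/(3ω) contains a polarization of at least 1 − 40ε at every field ω > *D*. By eq 6, the best fixed-field polarization in a window of this width tends to zero as the field increases.

The adiabatic condition is mild. A ramp of 20 G/μs, which reaches 2000 G in 100 μs, has 40ε < 5 × 10⁻⁵. At 2000 G, eq 9 then gives 66% in 100 MHz and 89.6% in 200 MHz, compared with about 10% and 25% in ref. [2]. That work found that the single-quantum region is always the better choice at 8 kG and above. After a ramp, the overtone instead improves steadily with field (Table 1).

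**Table 1. Overtone polarization with and without a field ramp.** Entries follow from eqs 4, 6 and 9 for ideal pumping, a rate of 20 G/μs, and no relaxation.

| Field (G) | Full width (MHz) | Full line, fixed field | Full line, after ramp | Core width *W*₀ (MHz) | Core, after ramp |
|---|---|---|---|---|---|
| 2,000 | 480 | ≤ 34.2% | > 99.99% | 118 | 84% |
| 5,000 | 195 | ≤ 13.7% | > 99.99% | 49 | 82% |
| 10,000 | 98 | ≤ 6.9% | > 99.99% | 24 | 82% |
| 30,000 | 33 | ≤ 2.3% | > 99.99% | 8 | 82% |

The ramp does not strengthen the overtone matrix element, which falls as *D*/ω and vanishes for some orientations [4]. When microwave power is the limitation, the ramp itself can serve as the ISE sweep on the allowed 1↔2 transition. Every transition frequency *f* satisfies

$$\omega\,\partial f/\partial\omega\ \ge\ f-D,\tag{10}$$

so each center passes through resonance with a fixed microwave frequency Ω > *D* exactly once on each transition. For Ω = 9.5 GHz, all overtone resonances lie below 1700 G, and all 1↔2 resonances lie between 2830 and 4420 G. Let the microwaves be switched on between these ranges. To lowest order in their amplitude, each center then reaches the 1↔2 resonance with Δρ ≥ 1 − 2ℓ. Its matrix element is at least 0.23 for any linearly polarized microwave field perpendicular to *B*, so no orientation is dark. By contrast, pumping at high field gives Δρ → (1 − 3*u*²)/2 on this transition, which averages to zero over the powder.

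Several imperfections can be quantified:

- **Incomplete pumping.** Mixing |0⟩⟨0| with the unpolarized state scales the fixed-field and ramp results by the same factor. Pumping near zero field also avoids the degradation caused by transverse fields in the optical cycle [13].
- **Nonzero starting field.** Within the model, pumping at 100 G instead of zero lowers *A* by less than 0.016.
- **Relaxation.** Decay toward the unpolarized state at rate 1/*T*₁ multiplies Δρ by exp(−*T*/*T*₁) for a ramp of duration *T*. With *T*₁ = 4.2 ms, measured at 2400 G in 100 nm particles [7], this factor is 0.98 for *T* = 100 μs.
- **Strain and nearby nuclei.** A static perturbation of norm η changes eq 8 to *L* ≤ 144ε + 16η²/*D*². The last term is below 10⁻³ for η = 20 MHz.

Cross relaxation with substitutional nitrogen (P1) centers [11] lies outside the model and may matter in nitrogen-rich material. However, centers with θ ≥ 54.7° satisfy *g* > (ω² + *D*²/3)^{1/2}. Up to 2000 G they remain at least 240 MHz above the free-electron frequency, beyond the 114 MHz P1 hyperfine shift, and never meet the NV⁻–P1 flip-flop resonance. They make up 58% of the powder and all lie in the 118 MHz core. They alone would supply more than twice the polarization of ref. [2].

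Like ref. [2], we have calculated the electron polarization available per pumping cycle. The nuclear polarization also depends on the transfer efficiency, the repetition rate, and nuclear relaxation during the low-field part of the cycle, which we have not calculated. The method further requires a pulsed coil compatible with the microwave resonator.

Imaging gains a second factor. By eqs 2, 5 and 6, the fixed-field overtone signal is κ ≤ |*M*|²(2*D*/3ω)². Suppose the field is ramped back to zero before readout. Level 1 then returns to the bright state |0⟩, and the other levels return to the dark states |±1⟩. Both population factors in eq 2 become unity, up to the adiabatic error. The signal per cycle grows by at least (3ω/2*D*)², which is 8.6 at 2000 G and 214 at 1 T. The point spread function in a field gradient is still set by the narrow line of eq 3.

In summary, optical pumping at fixed field cannot make a narrow high-field line of an NV⁻ powder strongly polarized. Pumping near zero field and then ramping gives a polarization of at least 1 − 40β/*D*² in a bandwidth of at most *D*²/(3ω), at any field above the anticrossing. The same preparation allows single-frequency ISE on the whole powder and overtone ODMR with full optical contrast.

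## Supporting Information

**Energy levels and overtone lineshape.** Write ω_∥ = ω cos θ and ω_⊥ = ω sin θ. The characteristic polynomial of eq 1 is

$$\chi(\lambda)=\lambda(\lambda-D)^2-\omega^2\lambda+D\omega^2(1-u^2).$$

Since χ(0) = *D*ω_⊥² ≥ 0 and χ(*D*) = −*D*ω_∥² ≤ 0, we have λ₁ ≤ 0 ≤ λ₂ ≤ *D* ≤ λ₃. These inequalities are strict for ω > 0 and 0 < θ < 90°. We work in that range and reach its endpoints by continuity.

Put *a* = *D*/3. The shifted levels *x*_k = λ_k − 2*a* are the roots of

$$c(x)=x^3-px-q,\qquad p=\omega^2+3a^2,\qquad q=a\,(2\omega_\parallel^2-\omega_\perp^2-2a^2).$$

For distinct *i*, *j*, *k*, Vieta's relations give

$$(x_i-x_j)^2=4p-3x_k^2.\tag{S1}$$

Differentiating χ(λ_k) = 0 gives

$$\frac{\partial\lambda_k}{\partial(u^2)}=\frac{D\omega^2}{\chi'(\lambda_k)},\qquad \chi'(\lambda_1)=g\nu,\quad\chi'(\lambda_2)=-gh,\quad\chi'(\lambda_3)=h\nu.\tag{S2}$$

Thus λ₂ decreases with *u*. Equation S1 with *k* = 2 is the first part of eq 3, and χ(λ₂) = 0 is the second. In particular, 2ω ≤ ν ≤ 2√*p*. The condition ν ≥ ν_max − *W* is equivalent to |*x*₂| ≤ *b*, which proves eq 4. Finally,

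$$W_0=(4\omega^2+\tfrac43D^2)^{1/2}-(4\omega^2+D^2)^{1/2}\le D^2/(12\omega).$$

**Polarization at fixed field.** The population of level *k* is 1 − ⟨*S*_z²⟩_k = 1 − ∂λ_k/∂*D*, which proves eq 5. The spread ν is convex in *D*, because the largest eigenvalue is convex and the smallest is concave. It is even in *D*, because a π rotation about *y* reverses ω. Hence Δρ ≥ 0 for the overtone.

Put *y* = *x*₂. Differentiate ν² = 4*p* − 3*y*² and *c*(*y*) = 0 with respect to *a*, using ∂*p*/∂*a* = 6*a* and ∂*q*/∂*a* = *q*/*a* − 4*a*². Then substitute *q* = *y*³ − *py*. In units where *a* = 1,

$$\nu\,\Delta\rho=4+\frac{N}{p-3y^2},\qquad N=y^4-(p-6)y^2-4y.\tag{S3}$$

Here *p* > 12, −2 ≤ *y* ≤ 1, and *p* − 3*y*² = *gh* > 0. There are three cases.

- For *y* ≥ 0, *N* ≤ *y*²(*y*² − 6) ≤ 0.
- For *y* = −*s* with 1 ≤ *s* ≤ 2, *N* ≤ *s*(*s* − 2)(*s*² + 2*s* − 2) ≤ 0.
- For *y* = −*s* with 0 ≤ *s* ≤ 1, *N* ≤ 4*s* − 5*s*² ≤ 4/5. Also *p* − 3*y*² ≥ ω² and ν² ≥ 4ω² + 9.

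In the first two cases, Δρ ≤ 4/ν ≤ 2/ω. In the third, since ω > 3,

$$\Delta\rho\le\frac2\omega\,\frac{1+1/(5\omega^2)}{[1+9/(4\omega^2)]^{1/2}}\le\frac2\omega.$$

Restoring units gives the first bound of eq 6. At high field *y* → 1 − 3*u*², and eq S3 gives Δρ ≈ (4 − *y*²)/(2ω). The bound is therefore approached at *u*² = 1/3.

For the single-quantum transitions, put ξ = (*h* − *g*)/ν. Then *gh* = ν²(1 − ξ²)/4 ≤ *p*(1 − ξ²), and eq S2 gives

$$-\frac{\partial g}{\partial(u^2)}=\frac{D\omega^2(3+\xi)}{2gh},\qquad\frac{\partial h}{\partial(u^2)}=\frac{D\omega^2(3-\xi)}{2gh}.$$

We have 3 ± ξ ≥ 2.9(1 − ξ²) and ω²/*p* ≥ 3/4, so both slopes exceed *D*. On each branch, a window of width *W* confines *u*² to an interval of length at most *W*/*D*. It therefore confines *u* to an interval of length at most (*W*/*D*)^{1/2}. Since |Δρ| ≤ 1, the second bound of eq 6 follows.

**Lower bound on the gap.** Let *K* = [(ω_∥ + *a*)² + ω_⊥²]^{1/2}, so that *K* ≥ ω_∥ + *a* and *K*² − *p* = 2*a*(ω_∥ − *a*). Substitution gives

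$$c(K)=a\,(K-\omega_\parallel-a)(K+3\omega_\parallel-a)\ge0.$$

The cubic is increasing for *x* ≥ (*p*/3)^{1/2}, and both *K* and *x*₃ lie in that range. Hence *x*₃ ≤ *K*. By eq S1,

$$g^2\ge4p-3K^2=D^2+\omega^2-2D\omega u=:G^2,$$

which is eq 7. From *G*² = (ω − *Du*)² + *D*²(1 − *u*²), we obtain

$$G^2\ge D^2(1-u),\qquad\int_0^\infty\frac{d\omega}{G^3}=\frac1{D^2(1-u)}.\tag{S4}$$

If *u*² ≤ 1/3, then *q* < 0. This forces *x*₂ > 0, so the center lies in the core. It also gives *x*₃² < *p*, and hence *g*² > *p*. These are the facts used in the discussion of P1 centers.

**Loss during the ramp.** We use the integration-by-parts method of Kato [14], in the quantitative style of Jansen, Ruskai and Seiler [15], and derive the constants directly.

Let *H* = *H*₀ + ω*V* with ‖*V*‖ ≤ 1. Let *P* project on the lowest level, or on a lowest group of levels, separated from the rest by a gap *g*. Put *Q* = 1 − *P*. For *Y* = *QYP*, the equation [*H*,*Z*] = *Y* has a unique solution of the form *Z* = *QZP*:

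$$Z=\int_0^\infty e^{-sH}Ye^{sH}\,ds,\qquad\|Z\|\le\|Y\|/g.\tag{S5}$$

Primes now denote d/dω. The operator *P*′ is Hermitian and block off-diagonal. Differentiating [*H*,*P*] = 0 gives [*H*,*P*′] = −[*V*,*P*] and [*H*,*P*″] = −2[*V*,*P*′]. Equation S5 then yields ‖*P*′‖ ≤ 1/*g* and ‖*QP*″*P*‖ ≤ 4/*g*².

Let *X* be the Hermitian, block off-diagonal solution of *i*[*H*,*X*] = *P*′. Then ‖*X*‖ ≤ 1/*g*². From *i*[*H*,*X*′] = *P*″ − *i*[*V*,*X*], the off-diagonal part of *X*′ has norm at most 6/*g*³. Differentiating *PXP* = *QXQ* = 0 bounds the diagonal part by 2‖*P*′‖‖*X*‖ ≤ 2/*g*³. Thus ‖*X*′‖ ≤ 8/*g*³.

For the propagator *U*(*t*),

$$\frac{d}{dt}U^\dagger PU=\dot\omega\,U^\dagger P'U=\frac d{dt}\big(\dot\omega\,U^\dagger XU\big)-\ddot\omega\,U^\dagger XU-\dot\omega^2\,U^\dagger X'U.$$

For the ramps considered, $|\dot\omega(0)|+|\dot\omega(T)|+\int|\ddot\omega|\,dt\le2\beta$. Integration gives

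$$\delta:=\|U^\dagger P(T)U-P(0)\|\le\frac{2\beta}{g_{\min}^2}+8\beta\int\frac{d\omega}{g^3},\tag{S6}$$

where the minimum and the integral are over the range of the ramp. Equations 7 and S4 give δ ≤ 10ε/(1 − *u*). Since ℓ = ‖*Q*(*T*)*UP*(0)‖² ≤ δ²,

$$L\le\int_0^1\min\Big\{1,\frac{100\,\varepsilon^2}{(1-u)^2}\Big\}\,du\le20\,\varepsilon.$$

This proves eq 8. Level 1 retains population 1 − ℓ, and each other level has at most ℓ. Integrating Δρ ≥ 1 − 2ℓ over the window proves eq 9.

**Limit of slow linear ramps.** Fix the endpoints on opposite sides of ω = *D*. Put θ = ϑ√ε and ω = *D* + τ√β, and split the ramp at τ = ±*R*. Since *g* ≥ |ω − *D*|, eq S6 gives δ ≤ 6/*R*² on each outer part. Discarding both changes √ℓ by at most 12/*R*².

On the inner part, evolution in τ is generated by *H*/√β. At fixed ϑ and *R*, the state |+1⟩ has bounded coupling and energy 2/√ε + O(1). One integration by parts shows that its effect is O(√ε). The block on |0⟩ and |−1⟩ converges uniformly to

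$$\begin{pmatrix}0&\vartheta/\sqrt2\\ \vartheta/\sqrt2&-\tau\end{pmatrix}.$$

Let ε → 0 and then *R* → ∞. The Landau–Zener formula [16], which gives the probability exp(−2π*v*²) for coupling *v* and unit sweep rate, yields ℓ → exp(−πϑ²).

Equation 8 and 1 − cos θ ≥ 4θ²/π² bound ℓ by min{1, (5π²/2)²/ϑ⁴}. By dominated convergence,

$$L/\varepsilon\ \to\ \int_0^\infty\vartheta\,e^{-\pi\vartheta^2}\,d\vartheta=\frac1{2\pi}.$$

**Perturbations and pumping at nonzero field.** Add a static term of norm η < *D*/4 acting on the center and finitely many nuclei, neglecting the nuclear Zeeman energy. Let *P* project on the lowest group of levels. By Weyl's inequality its gap is at least *G* − 2η, which is at least *G*/2 when *D* sin θ ≥ 4η. Equation S6 then gives δ ≤ 72ε/(1 − *u*). The excluded orientations have 1 − *u* ≤ sin²θ < 16η²/*D*², so *L* ≤ 144ε + 16η²/*D*². At zero field, the pumped state lies in the lowest group up to a probability O(η²/*D*²).

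Now consider eq 1 with pumping at ω₀ < *D*, and let φ₁ be the lowest eigenvector. The eigenvalue equation gives

$$\langle\pm1|\varphi_1\rangle=-\frac{\omega_\perp\langle0|\varphi_1\rangle}{\sqrt2\,(D\pm\omega_\parallel-\lambda_1)}.$$

Since λ₁ ≤ 0, the population missing from level 1 is at most ω₀² sin²θ/(*D* − ω₀)². Its powder average at 100 G is below 0.008, and the bound on *A* falls by at most twice this amount.

**Resonances at a fixed microwave frequency.** Each transition frequency *f* is homogeneous of degree one in (*D*, ω), so ω ∂*f*/∂ω = *f* − *D* ∂*f*/∂*D*. The derivative ∂*f*/∂*D* is a difference of two expectation values of *S*_z² and is at most 1. This proves eq 10. Since *f* ≤ *D* at zero field and *f* → ∞ at high field, *f* crosses Ω > *D* exactly once.

The overtone resonance has ω ≤ Ω/2, because ν ≥ 2ω. By eqs 7 and S2,

$$\omega-D\le g\le\tfrac12\big[D+(D^2+4\omega^2)^{1/2}\big],$$

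where the upper bound is the value at 90°. The 1↔2 resonance therefore lies in [Ω(Ω − *D*)]^{1/2} ≤ ω ≤ Ω + *D*. For Ω = 9.5 GHz, this range lies above 2*D*.

For the matrix elements, use the basis *v*, |0⟩, *w*, where *v* = (|+1⟩ + |−1⟩)/√2 and *w* = (|+1⟩ − |−1⟩)/√2. In this basis *S*_x = |*v*⟩⟨0| + h.c. and *S*_z = |*v*⟩⟨*w*| + h.c. The real eigenvectors are

$$\varphi_k=v_k\Big(1,\ \frac{\omega_\perp}{\lambda_k},\ \frac{\omega_\parallel}{\lambda_k-D}\Big),\qquad v_k^2=\frac{\lambda_k(\lambda_k-D)}{\chi'(\lambda_k)}.$$

The normalization is the residue of ⟨*v*|(λ − *H*)⁻¹|*v*⟩ = λ(λ − *D*)/χ(λ).

The operator *S*_y acts as ±*i* times the cross product with *v*, so |⟨φ₂|*S*_y|φ₁⟩| = |*v*₃|. The other spin component perpendicular to *B* is *S*_t = *S*_x cos θ − *S*_z sin θ. Using

$$\textstyle\sum_k\lambda_k=2D,\qquad\prod_k\lambda_k=-D\omega_\perp^2,\qquad\prod_k(\lambda_k-D)=D\omega_\parallel^2,$$

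we find

$$|\langle\varphi_2|S_t|\varphi_1\rangle|=|v_3|\,\frac\omega g\,\Big|1-\frac{Du^2}{\lambda_3-D}\Big|.$$

Let ω ≥ 2*D*. By eq S2, λ₃ is smallest at 90°, so λ₃ − *D* ≥ ω − *D*/2. Since *h* ≤ λ₃, we have *v*₃² ≥ (ω − *D*/2)/(2√*p*) ≥ 0.36. Also λ₃ − *D* ≥ ω*u* and *g* ≤ 1.3ω. Both matrix elements therefore have modulus at least 0.6 × 0.5/1.3 > 0.23. One is real and the other imaginary, so the bound holds for every direction in the plane perpendicular to *B*.

**Optical readout.** Let *U*_↑, *U*_m and *U*_↓ describe the upward ramp, the microwave pulse and the downward ramp. Use subscripts 0 and *B* for projectors at zero and high field. The modulus of the amplitude for ending in a dark state is

$$\|Q_0U_\downarrow U_mU_\uparrow P_0\|=\|(U_\downarrow^\dagger Q_0U_\downarrow)\,U_m\,(U_\uparrow P_0U_\uparrow^\dagger)\|.$$

By eq S6, the two bracketed operators are within 10ε/(1 − *u*) of *Q*_B and *P*_B. The amplitude is therefore within 20ε/(1 − *u*) of ‖*Q*_B*U*_m*P*_B‖, the amplitude for the microwave transition itself.

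## References

1. M. W. Doherty et al., *Phys. Rep.* **528**, 1 (2013).
2. K. Jeong, A. J. Parker, R. H. Page, A. Pines, C. C. Vassiliou, J. P. King, arXiv:1707.07205 (2017).
3. A. Henstra, P. Dirksen, W. Th. Wenckebach, *Phys. Lett. A* **134**, 134 (1988).
4. K. Miyanishi, T. F. Segawa, M. Negoro, A. Kagawa, K. Takeda, arXiv:2506.10498 (2025).
5. Q. Chen, I. Schwarz, F. Jelezko, A. Retzker, M. B. Plenio, *Phys. Rev. B* **92**, 184420 (2015).
6. A. Ajoy et al., *Sci. Adv.* **4**, eaar5492 (2018).
7. R. Blinder et al., *Sci. Adv.* (2025); arXiv:2403.14521.
8. Y. Mindarava et al., arXiv:2612.27013 (2026).
9. N. F. Ramsey, R. V. Pound, *Phys. Rev.* **81**, 278 (1951).
10. R. Kreis, D. Suter, R. R. Ernst, *Chem. Phys. Lett.* **118**, 120 (1985).
11. J. Henshaw et al., *Proc. Natl. Acad. Sci. U.S.A.* **116**, 18334 (2019).
12. M. S. de Groot, J. H. van der Waals, *Mol. Phys.* **3**, 190 (1960).
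13. J.-P. Tetienne et al., *New J. Phys.* **14**, 103033 (2012).
14. T. Kato, *J. Phys. Soc. Jpn.* **5**, 435 (1950).
15. S. Jansen, M.-B. Ruskai, R. Seiler, *J. Math. Phys.* **48**, 102111 (2007).
16. C. Zener, *Proc. R. Soc. London A* **137**, 696 (1932).
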